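# Genuine conformal deformations in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florit and Tojeiro described the genuine conformal pairs $M^n\to\mathbb R^{n+p},\mathbb R^{n+q}$ with $\min\{p,q\}\le5$. We remove this restriction. Their estimate for the dimension of the rulings acquires an explicit correction term, which vanishes in their range and is optimal. We also extend the conformal rigidity theorem of do Carmo and Dajczer to all codimensions, and show that its uncorrected form fails in every codimension $p\ge6$. Finally, we prove that genuine isometric pairs are mutually ruled, with rulings of dimension at least $n-p-q$, without restricting $\min\{p,q\}$ and without allowing singular extensions.

## 1. Introduction

All maps are smooth. A *conformal pair* consists of immersions $f\colon M^n\to\mathbb R^{n+p}$ and $\bar f\colon M^n\to\mathbb R^{n+q}$ inducing metrics $g$ and $\varphi^2g$, with $\varphi>0$. It is *genuine* if on no open subset it is the restriction of a conformal pair defined on a manifold of larger dimension. Genuine isometric pairs are defined in the same way. Throughout, $m=\min\{p,q\}$.

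The immersion $f$ is *conformally $D$-ruled* if $D$ is an integrable distribution whose leaves are mapped onto open subsets of round spheres or affine subspaces. Let $\alpha^f$ be the second fundamental form, and $\eta$ the normal component of the mean curvature vector of the leaves. Put
$$\beta^f=\alpha^f-\langle\,,\rangle_f\,\eta,\qquad L=\operatorname{span}\beta^f(D,TM),$$
and define $\beta^{\bar f}$ and $\bar L$ likewise. We write $\mathcal N$ for the nullity space of a bilinear form. A subspace used as a subscript denotes orthogonal projection onto it. The *conformal $s$-nullity* $\nu^c_s$ at a point is the maximum of $\dim\mathcal N(\alpha^f_S-g\,\zeta)$ over all $s$-dimensional normal subspaces $S$ and all $\zeta\in S$.

### Known results

* Florit and Tojeiro [FT, Theorem 1] proved Theorem A below for $m\le5$, with the estimate $d\ge n-p-q+3\ell$.
* Its isometric predecessor is due to Dajczer and Florit [DF2]. It covers $m\le6$, with a loss of one when $m=6$ and $\ell=0$.
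* Both results rest on a nullity estimate for flat bilinear forms [Mo, CD, DF1]. The algebraic counterexample in [DF3] shows that the estimate valid for $m\le 5$ does not extend.
* Florit and Guimarães [FG] obtained rulings of dimension at least $n-p-q$ for isometric pairs in all codimensions. They need the stronger hypothesis that the pair has no *singular* extension either.
* Do Carmo and Dajczer [CD] proved that $f$ is conformally rigid if $p\le4$, $n\ge2p+3$ and $\nu_s^c\le n-2s-1$ for $1\le s\le p$. Silva [Si] extended this to $p=5$.

### New results

Write an integer $s\ge1$ uniquely as $s=\binom k2+c$ with $1\le c\le k$, and set
$$\delta(s)=\binom{k-1}3+\binom{c-1}2,\qquad \delta(0)=0.$$
Thus $\delta(s)=0$ for $s\le5$, and $\delta(6),\dots,\delta(10)$ equal $1,1,1,2,4$.

**Theorem A.** *Let $\{f,\bar f\}$ be a genuine conformal pair with $n\ge p+q+3$ and $n>p+q+\delta(m)$. On each connected component of an open dense subset of $M$ there is a distribution $D$ of rank $d\geq 1$ such that:*

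1. *$f$ and $\bar f$ are conformally $D$-ruled;*
2. *$D=\mathcal N(\beta^f_{L^\perp})\cap\mathcal N(\beta^{\bar f}_{\bar L^\perp})$, and there is a parallel bundle isometry $\mathcal T\colon L\to\bar L$ with $\beta^{\bar f}_{\bar L}=\varphi\,\mathcal T\circ\beta^f_L$;*
3. *with $\ell=\operatorname{rk}L$,*
$$d\ \ge\ n-p-q+3\ell-\delta(m-\ell).$$

For $m\le5$ this is exactly the theorem of [FT]. The second hypothesis on $n$ says that the bound is positive when $\ell=0$. It follows from the first hypothesis if $m\le9$.

**Theorem B.** *Let $p,q\ge1$ and $n>p+q+\delta(m)$. There is an isometric pair, genuine as a conformal pair, for which every $D$ satisfying 1 and 2 on an open set has $\ell=0$ and $d\le n-p-q-\delta(m)$.*

Hence no value of $\delta$ can be lowered in Theorem A, and the uncorrected statement of [FT] fails for every $m\ge6$.

**Theorem C.** *(a) Let $f\colon M^n\to\mathbb R^{n+p}$ be an immersion, with $M$ connected, $p\geq 1$ and $n\ge2p+3$. Suppose that $\nu^c_s\le n-2s-1-\delta(s)$ everywhere, for $1\le s\le p$. Then $f$ is conformally rigid: every immersion into $\mathbb R^{n+p}$ conformal to $f$ differs from it by a Möbius transformation.*

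*(b) For every $p\ge6$ and $n\ge5p-4$ there is an immersion $M^n\to\mathbb R^{n+p}$ that satisfies $\nu^c_s\le n-2s-1$ everywhere for all $s$, but is not conformally rigid, even locally.*

**Theorem D.** *Let $\{f,\bar f\}$ be a genuine isometric pair, with arbitrary $n,p,q$. The following hold on each connected component of an open dense subset.*

*(a) Conclusions 1–3 of Theorem A hold with affine rulings, where now $d=0$ is allowed.*

*(b) The immersions are mutually ruled by affine subspaces of dimension at least $n-p-q$.*

The rulings in (b) need not satisfy conclusion 2. We do not prove a conformal analogue of (b).

Our algebraic tool also gives the sharp nullity estimate in every signature. A bilinear map $\phi\colon V\times A\to W$ into a space with a nondegenerate inner product is *flat* if
$$\langle\phi(X,a),\phi(Y,b)\rangle=\langle\phi(Y,a),\phi(X,b)\rangle .$$

**Theorem E.** *If $\beta\colon V^n\times V^n\to W$ is flat and symmetric, and its image spans a space $W$ of signature $(p,q)$, then $\dim\mathcal N(\beta)\ge n-p-q-\delta(m)$. The term $\delta(m)$ is optimal.*

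We use the form $\phi$ and the ruled extensions of [DF2], the slicing by light cones of [FT], and, in Section 5, the way [FG] applies Moore's lemma. The main new ingredient is to realize flat forms as differentiation of cubic polynomials, so that Macaulay's growth theorem applies.

## 2. Algebra

For a bilinear map, $\phi(V,A)$ denotes the span of its values, and $\phi_Y=\phi(Y,\cdot)$. A subspace is *isotropic* if the inner product vanishes identically on it.

For $s=\binom k2+c$ as above, put $\mu(s)=\binom{k+1}3+\binom{c+1}2$, and put $\mu(0)=0$.

**Lemma 1.** *The functions $\mu$ and $\delta$ are nondecreasing and superadditive. For $s=\binom k2+c\ge1$,*
$$\mu(s)-s=\delta(s+k+1),\qquad \mu(s)-s\le2(s-1)+\delta(s-1).\tag{1}$$

*Proof.* Let $c_1,c_2,\dots$ be the sequence $1;\,1,2;\,1,2,3;\dots$, whose $j$-th block is $1,\dots,j$. Then
$$\mu(s)=\sum_{i\le s}c_i,\qquad \delta(s)=\sum_{i\le s}\max\{c_i-2,0\}.$$
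Any $j$ consecutive terms that start in the $j$-th block or later are distinct positive integers. So shifting the indices of a block, or of an initial part of a block, to the right cannot decrease its contribution to either sum. This gives superadditivity.

Both sides of the equality in (1) are $\binom k3+\binom c2$. Since $c_i-1\le c_{i-1}$, we have $\mu(s)-s\le\mu(s-1)\le2(s-1)+\delta(s-1)$. ∎

For a space $P$ of polynomials on $V$, let $\partial P$ be the span of all $\partial_Zh$ with $Z\in V$ and $h\in P$. Macaulay's theorem [BH, Theorem 4.2.10] says that the Hilbert function of a standard graded algebra satisfies $h_3\le\mu(h_2)$. Apply it to the algebra of constant coefficient differential operators modulo the annihilator of $P$. It gives
$$\dim P\le\mu(\dim\partial P)\tag{2}$$
for every space $P$ of cubic forms.

**Lemma 2.** *Let $P\subset S^3V^*\otimes H$ be a space of cubic forms with values in a finite-dimensional space $H$. Then (2) holds, and for generic $Z\in V$,*
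$$\dim P\le\dim\partial P+\delta\big(\dim\partial P+\dim\partial_Z^2P+\dim\partial_Z^3P\big).\tag{3}$$

*Proof.* First let $H=\mathbb R$ and $P\ne0$. Take $Z$ such that $r=\dim\partial_Z^2P$ is maximal and $\partial_Z^3P\ne0$. The evaluation map $\epsilon\colon V\to P^*$ has constant rank $r$ near $Z$, because the transpose of $d\epsilon_Z$ is $\frac12\partial_Z^2$.

Since $d\epsilon_Z(Z)=3\epsilon(Z)\ne0$, there is an $r$-dimensional subspace $U\ni Z$ on which $d\epsilon_Z$ is injective. By the constant rank theorem, $\epsilon(U)$ contains the image of a neighbourhood of $Z$ in $V$. So an element of $P$ that vanishes on $U$ is zero.

Let $t=\dim\partial(P|_U)$. Then $t\le\dim\partial P$ and $t\le\binom{r+1}2$. Writing $t=\binom k2+c$ with $1\le c\le k$, we get $k\le r$. By (2) and (1),
$$\dim P\le\mu(t)=t+\delta(t+k+1)\le\dim\partial P+\delta(\dim\partial P+r+1),$$
which is (3).

In general, fix a basis of $H$. For a space $Q$ of $H$-valued forms, let $Q_i$ consist of the $i$-th components of those elements whose first $i-1$ components vanish. Then
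$$\dim Q=\sum_i\dim Q_i,\qquad \partial(P_i)\subset(\partial P)_i,\qquad \partial_Z^j(P_i)\subset(\partial_Z^jP)_i.$$
Sum (2) and (3) over the $P_i$ and use Lemma 1. ∎

Let $\phi\colon V\times A\to W$ be flat. Call $Y$ *regular* if $\phi_Y$ has maximal rank; such $Y$ form an open dense set. For regular $Y$ and any $Z$, the map $\phi_{Y-tZ}$ has constant rank for small $t$. So each $a_0\in\ker\phi_Y$ extends to a smooth curve $a(t)\in\ker\phi_{Y-tZ}$. Its Taylor coefficients form a *chain*:
$$\phi_Ya_0=0,\qquad\phi_Ya_{j+1}=\phi_Za_j\quad(j\ge0).\tag{4}$$
Together with flatness, this gives Moore's lemma [Mo]:
$$\phi(V,\ker\phi_Y)\subset\operatorname{Im}\phi_Y\cap(\operatorname{Im}\phi_Y)^\perp.\tag{5}$$

Say that a bilinear map $\phi\colon V\times A\to W$ has *property (M)* if $\dim A_1\le\mu(\dim\phi(V,A_1))$ for every subspace $A_1\subset A$.

**Lemma 3.** *Let $\phi\colon V\times A\to W$ be flat, and let the isotropic subspaces of $W$ have dimension at most $w$. Suppose there are linear maps $\chi\colon A\to S^3V^*\otimes H$ and $\kappa\colon W\to S^2V^*\otimes H$, with $\chi$ injective, such that*
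$$\kappa(\phi(Z,a))=\partial_Z\chi(a).$$
*Then $\phi$ has property (M), and $\dim A\le\dim W+\delta(w)$.*

*Proof.* Property (M) follows from (2) applied to $\chi(A_1)$.

Fix a regular $Y$. Put $K=\ker\phi_Y$, $U=\phi(V,K)$ and $P=\chi(K)$. Then $\partial_YP=0$ and $\partial P=\kappa(U)$. Choose $Z$ satisfying (3), and let $\Sigma$ be the span of all terms of all chains (4). As in Kronecker's theory of pencils, two chains satisfy
$$\langle\phi_Ya_{i+1},\phi_Yb_j\rangle=\langle\phi_Za_i,\phi_Yb_j\rangle=\langle\phi_Ya_i,\phi_Zb_j\rangle=\langle\phi_Ya_i,\phi_Yb_{j+1}\rangle.$$
Iterating down to $\phi_Ya_0=0$ shows that $\phi_Y\Sigma$ is isotropic. By (5), so is $I=U+\phi_Y\Sigma$.

Let $J=\kappa(I)$. It contains $\partial P$ and every $\partial_Y\chi(a_j)$. By (4) we have $\partial_Y^j\chi(a_j)=\partial_Z^j\chi(a_0)$. Hence
$$J\supset\partial P,\qquad\partial_YJ\supset\partial_Z^2P,\qquad\partial_Y^2J\supset\partial_Z^3P.$$
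The operator $\partial_Y$ kills $\partial P$ and $\partial_Z^2P$. Applying the rank–nullity theorem twice gives
$$w\ge\dim J\ge\dim\partial P+\dim\partial_Z^2P+\dim\partial_Z^3P.$$
Now (3) yields $\dim K\le\dim U+\delta(w)$, while (5) yields $\operatorname{rk}\phi_Y\le\dim W-\dim U$. Add these two inequalities. ∎

*Proof of the estimate in Theorem E.* By flatness and symmetry, $\langle\beta(\cdot,\cdot),\beta(\cdot,\cdot)\rangle$ is totally symmetric. Apply Lemma 3 to $A=V/\mathcal N(\beta)$, with
$$\chi(a)(X)=\tfrac13\langle\beta(X,a),\beta(X,X)\rangle,\qquad \kappa(\omega)(X)=\langle\omega,\beta(X,X)\rangle.$$
The map $\chi$ is injective because the image of $\beta$ spans $W$. ∎

**Lemma 4.** *Let $\phi\colon V\times A\to W$ be bilinear, with $\phi(V,A_0)\subset W_0$. If the induced maps $V\times A_0\to W_0$ and $V\times A/A_0\to W/W_0$ have property (M), then so does $\phi$. In particular, (M) passes to direct sums.*

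*Proof.* Let $A_1\subset A$ have image $\bar A_1$ in $A/A_0$, and let $\bar\phi$ be the quotient map. Then
$$\dim\phi(V,A_1)\ge\dim\phi(V,A_1\cap A_0)+\dim\bar\phi(V,\bar A_1).$$
Use the superadditivity of $\mu$. ∎

## 3. Isotropic immersions

We freely shrink $M$ to a nonempty open subset on which the families of subspaces under consideration have constant rank. This suffices for statements about open dense sets: the arguments apply inside any open set, and a maximal disjoint family of connected open sets on which a conclusion holds then has dense union.

Let $\mathbb V$ have signature $(n_+,n_-)$. For a subbundle $F\subset M\times\mathbb V$, let $F'$ be spanned by the sections of $F$ and their first derivatives.

Let $G\colon M^n\to\mathbb V$ be such that $T=\mathbb RG+dG(TM)$ is isotropic of rank $n+1$. Then $T'\perp T$. Indeed, in coordinates $\langle G_{ij},G\rangle=-\langle G_i,G_j\rangle=0$. Also $\langle G_{ij},G_k\rangle$ is symmetric in $i,j$ and skew in $j,k$, so it vanishes.

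Call a subbundle $E\supset T$ *admissible* if $E'\perp E$. For such a bundle, define the tensor
$$\phi\colon TM\times E\to E^\perp/E,\qquad\phi(X,e)=\partial_Xe\bmod E.$$
It is flat, because $\langle\partial_ie,\partial_j\tilde e\rangle=-\langle\partial_i\partial_je,\tilde e\rangle$. Put
$$N=\{e\in E:\phi(TM,e)=0\},\qquad D=\{X\in TM:\partial_XG\in N\}.$$
Then $G\in N$, so $n-\operatorname{rk}D\le\operatorname{rk}(E/N)$. Commuting derivatives gives
$$\phi(X,\partial_Ze)=\phi(Z,\partial_Xe)\quad\text{for sections $e$ of $N$}.\tag{6}$$
The bundle $T$ is admissible, so $\beta(X,Y)=\partial_X\partial_YG\bmod T$ is a flat symmetric form with values in $T^\perp/T$. Finally, define the decreasing function
$$B(j)=n_++n_--2j+\delta(\min\{n_+,n_-\}-j).$$

**Proposition 5.** *After shrinking $M$, there is an admissible $E$ such that:*

*(i) $D$ is integrable and $N$ is constant along its leaves;*

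*(ii) $\operatorname{rk}(E/N)\le B(\operatorname{rk}E)$;*

*(iii) if at every point there are a regular element $Y$ of $\beta$ and $v\in\ker\beta_Y$ with $\beta(v,v)\ne0$, then also $\operatorname{rk}(E/N)\le B(n+2)$.*

*Proof.* **Step 1: an initial bundle.** Consider the subbundles $\Theta\ni G$, defined on nonempty open subsets, for which $\Theta'$ is isotropic and $\Theta'\perp T'$. The line bundle $\mathbb RG$ is one. Choose one of maximal rank, and put
$$R=\Theta''\cap(\Theta'')^\perp,\qquad E=\Theta'\cap R.$$
We have $T\subset\Theta'$, hence $T'\subset\Theta''$. Differentiating $\langle\Theta',T\rangle=0$ gives $\Theta''\perp T$, so $T\subset E$. Also $E'\subset\Theta''\subset E^\perp$. Thus $E$ is admissible.

Reducing $\phi$ modulo $R$ gives a flat form $\bar\phi\colon TM\times E\to\Theta''/R$. Its target is a nondegenerate subspace of $R^\perp/R$, and the latter has signature $(n_+-\operatorname{rk}R,\ n_--\operatorname{rk}R)$.

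Fix coordinates, identify tangent vectors with constant vector fields, and fix a frame $(\theta_i)$ of $\Theta$. For $e\in E$ and $\omega\in\Theta''/R$ define
$$\chi(e)(X)=\tfrac13\big(\langle e,\partial_X^3\theta_i\rangle\big)_i,\qquad\kappa(\omega)(X)=-\big(\langle\omega,\partial_X^2\theta_i\rangle\big)_i.$$
Differentiating $\langle e,\partial_X^2\theta_i\rangle=0$ in the direction $Z$ shows that $\kappa(\bar\phi(Z,e))$ is the derivative of the polynomial $\chi(e)$ in the direction $Z$. In particular $N\subset\ker\chi$.

We claim that $\ker\chi=N$. Let $e$ be a section of $\ker\chi$. Then $\partial_Ze$ is orthogonal to all $\partial_X^2\theta_i$. It is also orthogonal to $\Theta'$, because $e\perp\Theta''$. Hence $\partial_Ze\in R$, and so
$$(\Theta+\ker\chi)'\subset\Theta'+R.$$
The right side is isotropic and orthogonal to $T'$. By maximality, $\ker\chi\subset\Theta$. Therefore $\partial_Ze\in\Theta'\cap R=E$, which proves the claim.

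By Lemma 3, $\bar\phi$ has property (M) on $E/N$, hence so does $\phi$, and
$$\operatorname{rk}(E/N)\le B(\operatorname{rk}R)\le B(\operatorname{rk}E).$$

To obtain (iii) for this bundle, it suffices to show that $R\ne T$. Since $T\perp\Theta''$, we have $G\perp\Theta'''$. So, for a section $\theta$ of $\Theta$,
$$Q(X_1,X_2,X_3,X_4):=\langle\partial_{X_1}\partial_{X_2}G,\partial_{X_3}\partial_{X_4}\theta\rangle=\langle G,\partial_{X_1}\partial_{X_2}\partial_{X_3}\partial_{X_4}\theta\rangle.$$
Thus $Q$ is totally symmetric, and it depends on $(X_1,X_2)$ only through $\beta(X_1,X_2)$.

Let $Y,v$ be as in (iii). Given $X$, (5) provides $w$ with $\beta(X,v)=\beta(Y,w)$. Then
$$Q(v,v,X,Z)=Q(Y,w,v,Z)=Q(Y,v,w,Z)=0.$$
Since also $T'\perp\Theta'$, we get $\partial_v^2G\in R$. But $\partial_v^2G\notin T$, so $R\neq T$.

**Step 2: reduction.** Suppose $E$ is admissible and satisfies (ii), and $\phi$ has property (M) on $E/N$. Put
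$$\tilde E=\{e\in E:\phi(D,e)=0\},$$
and suppose that $s=\operatorname{rk}(E/\tilde E)\ge1$. The bundle $\tilde E$ contains $N$, and it contains $T$ by (6) with $e=G$. So it is admissible. Let $\tilde\phi$ and $\tilde N\subset N$ be its form and nullity. Note that $\tilde\phi(TM,N)\subset E/\tilde E$.

Take a frame $X_1,\dots,X_d$ of $D$, and define bundle maps
$$\iota\colon N\to(E/N)^d,\quad e\mapsto(\partial_{X_i}e)_i,\qquad\quad \jmath\colon E/\tilde E\to(E^\perp/E)^d,\quad e\mapsto(\phi(X_i,e))_i.$$
The map $\jmath$ is injective, and (6) says that
$$\jmath\,\tilde\phi(Z,e)=\phi^{\oplus d}(Z,\iota e)\qquad(e\in N).$$
It follows that $\ker\iota=\tilde N$. It also follows that $\tilde\phi\colon TM\times N/\tilde N\to E/\tilde E$ is isomorphic to a restriction of $\phi^{\oplus d}$. By Lemma 4 it has property (M). In particular, $\operatorname{rk}(N/\tilde N)\le\mu(s)$.

Apply Lemma 4 again, with $A_0=N/\tilde N$ and $W_0=E/\tilde E$. The quotient map is a restriction of $\phi$, so $\tilde\phi$ has property (M) on $\tilde E/\tilde N$. By (1) and superadditivity,
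$$\operatorname{rk}(\tilde E/\tilde N)\le B(\operatorname{rk}E)-s+\mu(s)\le B(\operatorname{rk}E)+2(s-1)+\delta(s-1)\le B(\operatorname{rk}\tilde E+1).$$
As $\operatorname{rk}\tilde E\ge n+1$, the bundle $\tilde E$ satisfies both (ii) and (iii).

**Step 3: conclusion.** The rank drops at each reduction, so after finitely many steps $\phi(D,E)=0$. Then (6) gives $\partial_Xe\in N$ for $X\in D$ and sections $e$ of $N$. For sections $X,Y$ of $D$ we get
$$\partial_{[X,Y]}G=\partial_X\partial_YG-\partial_Y\partial_XG\in N.$$
This proves (i). ∎

## 4. Conformal pairs

### 4.1. The set-up

In this subsection we assume $n\ge p+q+3$ and $n>p+q+\delta(m)$, but not genuineness.

Adjoin to a flat space a Lorentzian plane with null basis $e_0,e_1$, where $\langle e_0,e_1\rangle=1$. The map
$$\Psi(x)=e_1+x-\tfrac12\langle x,x\rangle e_0$$
is an isometric embedding into the light cone.

Write $f_1=f$, $f_2=\bar f$, $\varphi_1=1$ and $\varphi_2=\varphi$. The maps $u_i=\varphi_i^{-1}\Psi\circ f_i$ take values in light cones, and both induce $g$. Give $\mathbb V=\mathbb L^{n+p+2}\oplus\mathbb L^{n+q+2}$ the difference of the two Lorentzian inner products, and let $\pi_1,\pi_2$ be the projections. The signature of $\mathbb V$ is $(n+p+2,n+q+2)$. Section 3 applies to $G=(u_1,u_2)$, with
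$$B(n+2+\lambda)=p+q-2\lambda+\delta(m-\lambda).\tag{7}$$

The field $\zeta=(u_1,0)$ is orthogonal to $T$, and $\langle\partial_X\partial_YG,\zeta\rangle=-g(X,Y)$. So $\beta(v,v)\ne0$ whenever $v\ne0$. Every $\beta_Y$ has a nonzero kernel, since $\operatorname{rk}(T^\perp/T)=p+q+2<n$. Take $E$ from Proposition 5. Part (iii) gives
$$d:=\operatorname{rk}D\ge n-p-q-\delta(m)\ge1.$$

Let $X$ be a unit section of $D$, and put $\xi=\partial_X\partial_XG$. Then $\xi\in N$, and $\langle\pi_i\xi,u_i\rangle=-1$ for $i=1,2$. Put $T^+=T\oplus\mathbb R\xi\subset E$. Each $\pi_iT^+$ is Lorentzian of rank $n+2$, so its orthogonal complement $U_i$ in the $i$-th factor is spacelike. Counting dimensions,
$$(T^+)^\perp=T^+\oplus U_1\oplus U_2.$$
Hence $E=T^+\oplus\mathcal E$, where $\mathcal E\subset U_1\oplus U_2$ is isotropic. Let $\lambda=\operatorname{rk}\mathcal E$. Being isotropic, $\mathcal E$ is the graph of an isometry between subbundles of $U_1$ and $U_2$.

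Let $\gamma=(\gamma_1,\gamma_2)$ be the $U_1\oplus U_2$-component of $\partial_X\partial_YG$. Then
$$\gamma(TM,TM)\perp\mathcal E,\qquad D=\{X:\gamma(X,TM)\subset\mathcal E\}.\tag{8}$$

Each $w\in U_i$ has the form $d\Psi(\sigma_iw)+\rho_i(w)u_i$, where $\sigma_i\colon U_i\to T^\perp_{f_i}M$ is a bundle isometry and $\rho_i$ is linear. For sections $w,\tilde w$ of $U_i$, differentiation gives
$$\langle\partial_Xw,\tilde w\rangle=\langle\nabla^\perp_X\sigma_iw,\sigma_i\tilde w\rangle,\tag{9}$$
$$\langle\partial_X\partial_Yu_i,w\rangle=\varphi_i^{-1}\langle\alpha^{f_i}(X,Y),\sigma_iw\rangle-\rho_i(w)g(X,Y).$$
By the last formula, there are normal fields $\eta_i$ such that
$$\varphi_i\,\sigma_i\gamma_i=\alpha^{f_i}-\langle\,,\rangle_{f_i}\eta_i.\tag{10}$$

### 4.2. Proof of Theorem A

**Genuineness forces $N\subset T^+$.** Otherwise there is a local section $e$ of $N$ lying nowhere in $T^+$. After adding a multiple of $\xi$, we may assume $e\perp\zeta$. Define
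$$\Phi=(\Phi_1,\Phi_2)=G+se+t\xi\qquad\text{on } M\times\mathbb R^2.$$
The map $\Phi$ and its first derivatives lie in the isotropic bundle $E$. So $\Phi_1$ and $\Phi_2$ induce the same symmetric tensor, and $h:=\langle\Phi_1,\Phi_1\rangle=\langle\Phi_2,\Phi_2\rangle$. Along $M\times\{0\}$ we have $h=0$ and $dh=-2\,dt$. Thus $\{h=0\}$ is, near $M$, a manifold $\tilde M^{n+1}\supset M$, which both $\Phi_i$ map into light cones.

We check that the induced tensor on $\tilde M$ is positive definite along $M$. For $Z$ tangent to $\tilde M$ there, $\partial_Z\Phi_i\perp u_i$, so the tensor is positive semidefinite. If $Z$ has length zero, then $\partial_Z\Phi_i\in\mathbb Ru_i$ for both $i$. So $\partial_Z\Phi=aG+b\zeta$ for some $a,b$. Pairing with $\xi\in E$ gives $b=0$. Since $\mathbb RG$, $dG(TM)$, $\mathbb Re$ and $\mathbb R\xi$ are independent, $Z=0$.

Therefore $\Psi\circ F_i=\Phi_i/\langle\Phi_i,e_0\rangle$ defines a conformal pair of immersions of a neighbourhood of $M$ in $\tilde M$. It extends $\{f,\bar f\}$, a contradiction.

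**Conclusion 1.** We now have $N=\mathbb RG\oplus dG(D)\oplus\mathbb R\xi$. Along a leaf of $D$, the space $\pi_iN$ is a fixed Lorentzian subspace of dimension $d+2$ that contains $u_i$. So $f_i$ maps the leaf into a $d$-sphere or an affine $d$-space.

**Conclusion 2.** For sections $X,Y$ of $D$ we have $\partial_X\partial_YG\in N\subset T^+$, so $\gamma(D,D)=0$. Hence $\eta_i$ in (10) is the normal component of the mean curvature vector of the leaves, and
$$\beta^{f_i}=\varphi_i\,\sigma_i\gamma_i.$$
Let $\mathcal L=\gamma(D,TM)\subset\mathcal E$. Through $\sigma_1\oplus\sigma_2$, it is the graph of an isometry $\mathcal T\colon L\to\bar L$. In particular $\ell\le\lambda$.

Since $\mathcal L'\perp\mathcal L$, formula (9) shows that $\mathcal T$ is parallel. Since $\gamma\perp\mathcal L$, we have $\beta^{\bar f}_{\bar L}=\varphi\mathcal T\beta^f_L$. Consequently, $X\in\mathcal N(\beta^f_{L^\perp})\cap\mathcal N(\beta^{\bar f}_{\bar L^\perp})$ if and only if $\gamma(X,TM)\subset\mathcal L$. By (8) and the definition of $\mathcal L$, this means $X\in D$.

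**Conclusion 3.** By Proposition 5(ii) and (7),
$$n+\lambda-d=\operatorname{rk}(E/N)\le p+q-2\lambda+\delta(m-\lambda).$$
Thus $d\ge n-p-q+3\lambda-\delta(m-\lambda)$. The right side increases with $\lambda$, and $\lambda\ge\ell$. ∎

### 4.3. Proof of Theorem C(a)

The hypothesis for $s=p$ gives $n>2p+\delta(p)$. So Section 4.1 applies to any $\bar f$ conformal to $f$ with $q=p$. Put $s=p-\lambda$. By Proposition 5(ii), $d\ge n-2s-\delta(s)$.

If $s\ge1$, project (10) onto $(\sigma_1\pi_1\mathcal E)^\perp$ and use (8). This gives $\nu^c_s\ge d$, contrary to the hypothesis. Hence $\lambda=p$. Then $E=E^\perp$, so $E'=E$ and $E$ is locally constant. It is the graph of a Lorentz transformation.

It remains to pass from an open dense set to all of $M$. A vector orthogonal to $\pi_1T'$ has the form $d\Psi(\mathsf n)+\rho u_1$, where the normal vector $\mathsf n$ has shape operator $\rho I$. Since $\nu_1^c<n$, this vector is zero. So $\dim T'\ge n+p+2$ everywhere.

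On the dense set we have $T'\subset E'=E$, hence $T'=E$ there. By lower semicontinuity, $T'$ has rank $n+p+2$ on all of $M$. It is therefore a smooth bundle that is locally constant on a dense set, so it is constant. Thus a single Lorentz transformation takes $u_1$ to $u_2$. ∎

## 5. Isometric pairs: proof of Theorem D

Let $y=(f,\bar f)$, with values in $\mathbb R^{n+p}\oplus\mathbb R^{n+q}$ with the difference of the inner products. The bundle $T_0=dy(TM)$ is isotropic. We identify $T_0^\perp/T_0$ with $T_f^\perp M\oplus T^\perp_{\bar f}M$, and put $\beta=(\alpha^f,\alpha^{\bar f})$. Isotropic subspaces project injectively to both factors. So genuineness implies:

$(*)$ *If $e$ is a local field such that $T_0+\mathbb Re+de(TM)$ is isotropic, then $e\in T_0$.*

Indeed, otherwise the components of $y+te$ would form an isometric extension.

**(a)** Apply Proposition 5 to $G=\Psi\circ y$, in signature $(n+p+1,n+q+1)$. Since $G\in E\subset G^\perp$, we can write $E=\mathbb RG\oplus d\Psi(E_0)$, with $E_0\supset T_0$ isotropic of rank $n+\lambda$.

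Sections of $E_0$ satisfy $\partial_X(d\Psi e)=d\Psi(\partial_Xe)$. Hence $E_0'\perp E_0$ and $N=\mathbb RG\oplus d\Psi(N_0)$, where $N_0=\{e\in E_0:de(TM)\subset E_0\}$. By $(*)$, $N_0=dy(D)$. This bundle is constant along the leaves, so the leaves are affine.

Proposition 5(ii) reads $n+\lambda-d\le p+q-2\lambda+\delta(m-\lambda)$. Conclusions 2 and 3 follow as in Section 4.2, with $\gamma=\beta$ and $\mathcal E=E_0\cap(T_f^\perp M\oplus T^\perp_{\bar f}M)$.

**(b)** Put $E_1=\{e\in T_0':de(TM)\subset T_0'\}$, which contains $T_0$. Differentiating $\langle E_1,T_0\rangle=0$ gives $E_1\perp T_0'$, and $T_0'\supset E_1'$. So $\phi(X,e)=\partial_Xe\bmod E_1$ is a flat form with values in $E_1^\perp/E_1$.

After shrinking $M$, the maximal ranks of $\beta_Y$ and $\phi_Y$ are constant. Let $\mathcal U\subset TM$ be the open set of vectors that are regular for both forms. The spaces $\ker\beta_Y$ form a vector bundle $\mathcal K\to\mathcal U$ of rank at least $n-p-q$.

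*Claim 1: $\beta(v,v)=0$ for $Y\in\mathcal U$ and $v\in\ker\beta_Y$.*

Extend $Y$ and $v$ to local fields with the same properties. The tensor $\partial_{X_1}\partial_{X_2}\partial_{X_3}y\bmod T_0'$ is symmetric, and depends on $(X_1,X_2)$ only through $\beta(X_1,X_2)$. By (5), its value on $(X,v,v)$ equals its value on some $(Y,w,v)$, which is zero. Hence $\partial_v\partial_vy\in E_1$.

Write $\partial_Y\partial_vy=\partial_{v_1}y$. By (5), there is a smooth field $w$ with $\beta(v,v_1+[Y,v])=\beta(Y,w)$. The section $e=\partial_v\partial_vy-\partial_wy$ of $E_1$ satisfies
$$\partial_Ye\equiv\beta(v,v_1)+\beta([Y,v],v)-\beta(Y,w)=0\pmod{T_0}.$$
So $e\in\ker\phi_Y$. By (5) applied to $\phi$, the space $E_1+de(TM)$ is isotropic. Now $(*)$ gives $e\in T_0$, which is the claim.

*Claim 2: $y(\exp_xv)=y(x)+dy(v)$ for $(Y,v)$ in a neighbourhood of the zero section of $\mathcal K$, where $x$ is the base point.*

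Fix a linear connection on $\mathcal K$. Given $(Y,v)$, let $c$ be the geodesic with $\dot c(0)=Y$. Transport $v$ along the curve $\dot c$ in $\mathcal U$, obtaining $v(t)\in\ker\beta_{\dot c(t)}$. Put $u(Y,v)=2\nabla_tv|_{t=0}$, where $\nabla$ is the Levi-Civita connection. Then $u$ is smooth, and linear in $v$. Differentiating $\beta(v(t),v(t))=0$ and using the Codazzi equation gives
$$(\nabla_v\beta)(Y,v)+\beta(u,v)=0.\tag{11}$$
Consider the vector field along $\mathcal K\subset TM\oplus TM$ given by
$$\dot x=v,\qquad\nabla_tY=u(Y,v),\qquad\nabla_tv=0.$$
The linearization of the equation $\beta(Y,v)=0$ has rank at least $\operatorname{rk}\beta_Y=\operatorname{codim}\mathcal K$. So its kernel is exactly the tangent space of $\mathcal K$. By (11), our vector field is tangent to $\mathcal K$.

The field vanishes on the zero section, so near that section its flow exists up to time one. Its trajectories project to geodesics, along which $\beta(\dot x,\dot x)=0$ by Claim 1. The map $y$ sends these geodesics to straight lines. This proves Claim 2.

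Finally, choose a local field $Y$ in $\mathcal U$, and a small submanifold $S\subset M$ whose tangent spaces are complementary to $\ker\beta_Y$. The exponential map of $(\ker\beta_Y)|_S$ is a local diffeomorphism along the zero section. By Claim 2, the images of its fibres are the required rulings. ∎

## 6. Examples

### 6.1. The basic pair

The algebra underlying this construction is the trivial extension used by Stanley [St] to produce the Gorenstein Hilbert function $(1,13,12,13,1)$. We realize it by an actual isometric pair.

Let $m=\binom k2+c$ with $1\le c\le k$. Define spaces of forms on $\mathbb R^k$ by
$$\mathcal P_3=\mathbb R[x_1,\dots,x_{k-1}]_3\oplus x_k\,\mathbb R[x_1,\dots,x_c]_2,\qquad\mathcal P_2=\partial\mathcal P_3,\qquad\mathcal P_1=\partial\mathcal P_2.$$
Then $\mathcal P_2=\mathbb R[x_1,\dots,x_{k-1}]_2\oplus x_k\,\mathbb R[x_1,\dots,x_c]_1$, and $\mathcal P_1$ consists of all linear forms. So $\mathcal P_3,\mathcal P_2,\mathcal P_1$ have dimensions $\mu(m),m,k$. The formulas for $\mu$ and $\delta$ give
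$$n_0:=k+\mu(m)=2m+\delta(m).$$

Give $\mathcal P=\mathcal P_1\oplus\mathcal P_2\oplus\mathcal P_3\cong\mathbb R^{n_0+m}$ a Euclidean inner product for which the summands are orthogonal. Let $\epsilon(z)=\epsilon_1(z)+\epsilon_2(z)+\epsilon_3(z)\in\mathcal P$ represent evaluation at $z\in\mathbb R^k$. On $\mathbb R^k\times\mathcal P_3$ define
$$\tau(z,h)=h(\,\cdot-z)-h(-z)=h-\partial_zh+\tfrac12\partial_z^2h,\qquad f_\pm(z,h)=\epsilon(z)\pm\tau(z,h).$$
Up to a constant, the polynomial $d\tau(\dot z,\dot h)$ is $(\dot h-\partial_{\dot z}h)(\,\cdot-z)$. It therefore has a critical point at $z$. This says that $\langle d\epsilon,d\tau\rangle=0$. Hence $f_+$ and $f_-$ induce the same metric.

At the origin both maps are immersions, with tangent space $\mathcal P_1\oplus\mathcal P_3$ and normal space $\mathcal P_2$. There, for $X=(z,h)$,
$$\alpha^{f_\pm}(X,X)=2\epsilon_2(z)\mp2\partial_zh.\tag{12}$$
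The vectors $\epsilon_2(z)$ span $\mathcal P_2$, and so do the vectors $\partial_zh$. Hence $(\alpha^{f_+},\alpha^{f_-})$ spans $\mathcal P_2\oplus\mathcal P_2$.

If $(z,h)$ is in the nullity of both forms, their sum gives $\partial_z\mathcal P_2=0$, so $z=0$. Their difference then gives $h=0$. Restrict to a small ball $M_0^{n_0}$ about the origin on which both the spanning property and the vanishing of the common nullity persist.

### 6.2. Proof of Theorem B and of sharpness in Theorem E

We may assume $m=p\le q$. Put $d_0=n-p-q-\delta(m)\ge1$. On $M=M_0\times\mathbb R^{q-p}\times\mathbb R^{d_0}$ let
$$f=f_+\times\mathrm{id}\times\mathrm{id},\qquad\bar f=f_-\times(\text{product of $q-p$ unit circles})\times\mathrm{id}.$$
This is an isometric pair of codimensions $p$ and $q$. By the Gauss equation, $\beta=(\alpha^f,\alpha^{\bar f})$ is flat. It spans $T_f^\perp M\oplus T^\perp_{\bar f}M$, and its nullity is $\mathbb R^{d_0}$. This proves sharpness in Theorem E.

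The shape operators satisfy
$$A_{\mathsf n}-\bar A_{\bar{\mathsf n}}\in\mathbb R\,I\ \Longrightarrow\ \mathsf n=0\ \text{ and }\ \bar{\mathsf n}=0.\tag{13}$$
Indeed, evaluating on $\mathbb R^{d_0}$ shows that the multiple of $I$ is zero. Then $(\mathsf n,\bar{\mathsf n})$ is orthogonal to the image of $\beta$.

Suppose the pair had a local conformal extension to $\tilde M$. The two conformal metrics on $\tilde M$ would agree at the points of $M$. So the two images of a unit normal to $M$ in $\tilde M$ would have shape operators differing by a multiple of $I$. This contradicts (13). Hence the pair is genuine.

Now let $D$ satisfy conclusions 1 and 2. Applying (13) to $(\mathsf n,\mathcal T\mathsf n)$ gives $\ell=0$. So there is a field $\boldsymbol\eta$ with $\beta(Z,X)=g(Z,X)\boldsymbol\eta$ for all $Z\in D$ and $X\in TM$.

If $d\le1$, then $d\le d_0$. If $d\ge2$, take orthonormal $Z,Z'\in D$. Flatness gives
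$$\langle\boldsymbol\eta,\beta(X,Y)\rangle=g(Z,X)\,g(Z,Y)\,\langle\boldsymbol\eta,\boldsymbol\eta\rangle.$$
Taking $X=Y=Z'$ gives $\langle\boldsymbol\eta,\boldsymbol\eta\rangle=0$. Then $\boldsymbol\eta$ is orthogonal to the image of $\beta$, so it vanishes. Thus $D\subset\mathcal N(\beta)$, and again $d\le d_0$. ∎

### 6.3. Proof of Theorem C(b)

Take $m=6$. Then $k=c=3$, the $\mathcal P_i$ are the full spaces of ternary forms, and $f_\pm\colon M_0^{13}\to\mathbb R^{19}$.

Let $S\subset\mathcal P_2$ have dimension $s\ge1$, and let $(z,h)\in\mathcal N(\alpha^{f_+}_S)$ at the origin. By (12), $\partial_z\mathcal P_3\perp S$. This forces $z=0$, because otherwise $\partial_z\mathcal P_3=\mathcal P_2$. Then all first derivatives of $h$ lie in $S^\perp$. The values $\mu(0),\dots,\mu(5)$ are $0,1,2,4,5,7$, so (2) gives
$$\operatorname{codim}\mathcal N(\alpha^{f_+}_S)\ge13-\mu(6-s)\ge2s+1.\tag{14}$$
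The unit sphere $\mathbb S^3\subset\mathbb R^4$ satisfies the same bound $2s+1$, with $s=1$.

Put $d_0=n-3p+5\ge2p+1$. Let $f$ and $\bar f$ be the products of $f_+$ and $f_-$, respectively, with $(\mathbb S^3)^{p-6}\times\mathbb R^{d_0}$. They are isometric, of dimension $n$ and codimension $p$. At a point over the origin of $M_0$, take an $s$-dimensional normal subspace $S$ of $f$ and $\zeta\in S$.

* If $\zeta\ne0$, then $\mathcal N(\alpha^f_S-g\zeta)$ is orthogonal to $\mathbb R^{d_0}$. So its codimension is at least $d_0\ge2s+1$.
* If $\zeta=0$, let $S_j$ be the projections of $S$ to the normal spaces of the factors. The nullity is the direct sum of the corresponding nullities of the factors. By (14), its codimension is at least $\sum_{S_j\ne0}(2\dim S_j+1)\ge2s+1$.

So $\nu^c_s\le n-2s-1$ at that point. By upper semicontinuity this holds on a neighbourhood, to which we restrict.

Suppose $\bar f=\Upsilon\circ f$ on an open set, for a Möbius transformation $\Upsilon$. The conformal factor of $\Upsilon$ is $1$ along $f$. So $A_{\mathsf n}-\bar A_{\Upsilon_*\mathsf n}$ is a multiple of $I$ for every normal $\mathsf n$, and this multiple vanishes because of the flat factor. Take $\mathsf n\ne0$ normal to $f_+$, and restrict the identity to $TM_0$. It contradicts the fact that $(\alpha^{f_+},\alpha^{f_-})$ spans the sum of the normal spaces. ∎
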